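\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\N}{\mathbb{N}}

\title[Short Proofs of Property Gamma and the McDuff Property]{Short Proofs of Property Gamma and the McDuff Property for Shift-similar and Houghton-like Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
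Bashwinger and DeBonis recently obtained property Gamma for the von Neumann algebras of shift-similar and Houghton-like groups, and of more general permutation groups on a union of rays, when the germs along one ray preserve a mean. They obtained the McDuff property when these germs form an amenable group. We prove their property Gamma theorem in two paragraphs. The central sequence is the resolvent of a normalized sum of transpositions, and one application of the Cauchy--Schwarz inequality shows that it is non-trivial. We then give an elementary proof of the McDuff property which needs only the invariant mean. Hence all the property Gamma factors given by their theorem are McDuff.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsubsection*{\textbf{Shift-Similar and Houghton-like Groups}}
Mallery and Zaremsky \cite{MZ} call a group $G\le\sym(\N)$ shift-similar if it is stable under deleting one arrow from a permutation and renumbering the remaining points. To such a group they attach the Houghton-like groups $H_n(G)$, which act on a union $X_n$ of $n$ rays $R_1,\dots,R_n$. The class is large, since every finitely generated group embeds in a finitely generated shift-similar group. Two of its features matter here. An infinite shift-similar group contains all finitely supported permutations, and far out on a ray an element of $H_n(G)$ is a word in $G$ and the shift $\sigma(j)=j+1$.

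\subsubsection*{\textbf{Property Gamma and the McDuff Property}}
Property Gamma \cite{MvN} asks that a II$_1$ factor have a non-trivial central sequence. The McDuff property \cite{McD} asks for two central sequences that do not asymptotically commute. For a group factor, either property forces the group to be inner amenable \cite{Eff}. The converse fails \cite{Vaes}, even for finitely generated groups \cite{Li}, because almost invariant vectors cannot always be replaced by bounded operators.

Bashwinger and DeBonis \cite{BD} showed that this replacement is possible for the groups above. We reprove their two main theorems in a stronger form.

\begin{introthm}[Corollary \ref{cor:main}]\label{mainthm:A}
Suppose that a countably infinite shift-similar group $G$ preserves a mean on $\N$. Then the factors $L(G)$ and $L(H_1(G))$ have property Gamma, and in fact are McDuff. If the mean is also $\sigma$-invariant, the same holds for $L(H_n(G))$ for every $n\ge1$.
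\end{introthm}

For the general statement, let $\sym_{ends}(X_n)$ be the group of permutations that preserve each ray up to a finite set, and let $\phi_k(g)$ be the germ of $g$ along $R_k$. We write $S_\infty(Y)$ for the group of finitely supported permutations of a set $Y$.

\begin{introthm}[Corollary \ref{cor:main}]\label{mainthm:B}
Let $\Gamma\le\sym_{ends}(X_n)$ be a countable ICC group containing $S_\infty(R_k)$, for instance any countable subgroup containing $S_\infty(X_n)$. Suppose that the near action of $\phi_k(\Gamma)$ on $\N$ is amenable, which is automatic if the group $\phi_k(\Gamma)$ is amenable. Then $L(\Gamma)$ has property Gamma, and in fact is McDuff.
\end{introthm}

The property Gamma assertions are \cite[Theorem 4.1 and Corollary 4.7]{BD}, and the McDuff property for amenable $\phi_k(\Gamma)$ is \cite[Theorem 4.9]{BD}. The McDuff property for an arbitrary amenable near action appears to be new; the authors of \cite{BD} expected it to fail in general. Their wording of Theorem \ref{mainthm:B} asks only that $\Gamma$ be ICC. However, their proofs use transpositions of $R_k$ as elements of $\Gamma$, and without such a hypothesis the statement is false (Remark \ref{rem:ICC}).

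The proof of property Gamma in \cite{BD} starts from the normalized sum $x$ of the transpositions of a F\o lner set. It writes $L(\Gamma)$ as a twisted crossed product, proves a lifting lemma for cocycle actions, and controls the commutators of $e^{ix}$ by an integral formula. It then bounds the trace of $e^{ix}$ using Taylor estimates and an exact count of the fourth moment of $x$. We keep their element $x$ and their insight that a fourth moment bound is what matters, but we use the inverse of $z=x+i$. Commutators with $z^{-1}$ are controlled by an algebraic identity, and $z^{-1}$ is far from the scalars because
\[
\tr(z^2)=0\qquad\text{while}\qquad \tr(z^{-1}\cdot z^2)=i.
\]
Of the steps listed above, all that remains is the fact that a non-trivial permutation is a product of two transpositions in at most three ways. Applying a bounded function to a normalized sum over a F\o lner set is an older idea, used by Kechris and Tsankov \cite{KT} and by Kerr and Tucker-Drob \cite{KTD}.

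For the McDuff property, \cite{BD} appeals to a theorem on centrally free actions of amenable groups \cite[Proposition 2.6]{Jol}. We replace this appeal by a direct construction. We attach a random real label to each point, equivariantly and inside the ultrapower of $L(\Gamma)$, and then permute the three points of a F\o lner set that have the largest labels. The labels are limits of Jucys--Murphy elements, whose semicircular distribution was found by Biane \cite{Biane}. That two nearly equal sets usually have the same top-ranked points is the principle behind Broder's min-wise hashing \cite{Broder}. Choosing group elements equivariantly from auxiliary random data is familiar from constructions of stable actions, such as those in \cite{Kida,Li}. The closest result is due to Kerr and Petrakos \cite{KP}, who derive the McDuff property from an amenable action for shift crossed products with a II$_1$ base. There the Bernoulli structure is given, whereas here it has to be found in the ultrapower.

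\subsection*{Structure of the Paper}
Section \ref{sec:vN} fixes notation. Section \ref{sec:groups} recalls the groups and converts the amenability hypotheses into a F\o lner sequence. Section \ref{sec:proofs} proves property Gamma and then, independently, the McDuff property. No result of \cite{BD} is assumed.

\section{Background on von Neumann Algebras}\label{sec:vN}

Let $\Gamma$ be a countable group with infinite conjugacy classes (ICC). Its left regular representation $\lambda$ generates a II$_1$ factor $L(\Gamma)$ with trace $\tr$. We write $\norm{x}_p=\tr(|x|^p)^{1/p}$. The unitaries $\lambda(g)$ are orthonormal for the $2$-norm.

A sequence $(y_m)$ in $L(\Gamma)$ is \emph{central} if it is bounded in operator norm and $\norm{[y,y_m]}_2\to0$ for all $y\in L(\Gamma)$. By $2$-norm density, it is enough to test this on $y=\lambda(g)$. The factor has \emph{property Gamma} if some central sequence stays a positive $2$-norm distance from the scalars. It is \emph{McDuff} if there are central sequences $(v_m)$ and $(w_m)$ with $\norm{[v_m,w_m]}_2\not\to0$. By \cite{McD}, this is equivalent to tensorial absorption of the hyperfinite II$_1$ factor.

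For a free ultrafilter $\omega$ on $\N$ we denote the tracial ultrapower by $L(\Gamma)^\omega$. It is used only in Section \ref{sec:McDuff}.

\section{Shift-similar Groups and Amenable Actions}\label{sec:groups}

\subsection{Germs and Near Actions}
Put $R_k=\{k\}\times\N$ and $X_n=R_1\sqcup\dots\sqcup R_n$. The \emph{germ} $[f]$ of a bijection $f$ between cofinite subsets of $\N$ is its class modulo agreement on a cofinite set. Germs form a group under composition. If $g\in\sym_{ends}(X_n)$, then $g(k,j)=(k,f(j))$ for some such $f$ and all large $j$, and $\phi_k(g):=[f]$ defines a homomorphism.

A \emph{mean} on a set is a finitely additive probability measure defined on all subsets. Let $\mathcal M$ be the non-empty compact convex set of means on $\N$ that vanish on finite sets. Germs act on $\mathcal M$ by affine homeomorphisms, through $([f]\mu)(A)=\mu(f^{-1}(A))$. A group of germs has \emph{amenable near action} if it fixes a point of $\mathcal M$. This holds for every amenable group of germs, since an amenable group acting by affine homeomorphisms on a non-empty compact convex set has a fixed point \cite{Day}.

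\subsection{Shift-similar and Houghton-like Groups}
For $g\in\sym(\N)$ and $j\in\N$, restrict $g$ to a bijection $\N\setminus\{j\}\to\N\setminus\{g(j)\}$ and renumber both sets in increasing order. Call the resulting permutation $\psi_j(g)$. A group $G\le\sym(\N)$ is \emph{shift-similar} if $\psi_j(G)\subseteq G$ for all $j$. Every infinite shift-similar group contains $S_\infty(\N)$ \cite[Theorem 3.12]{MZ}.

An element $h$ of the \emph{Houghton-like group} $H_n(G)$ is specified by a bijection $M_+\to M_-$ between finite subsets of $X_n$ and by elements $g_1,\dots,g_n\in G$. It acts by the given bijection on $M_+$. It maps $R_k\setminus M_+$ to $R_k\setminus M_-$ by $g_k$, after both sets are numbered in increasing order. In particular $S_\infty(X_n)\le H_n(G)$.

The increasing enumeration of a cofinite set is eventually a translation. So $H_n(G)\le\sym_{ends}(X_n)$, and with $t=[\sigma]$ we have
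\begin{equation}\label{eq:germs}
[\psi_1(g)]=t^{-1}[g]\,t,\qquad \phi_k(h)=t^{|M_-\cap R_k|}\,[g_k]\,t^{-|M_+\cap R_k|}.
\end{equation}

The next lemma reduces Theorem \ref{mainthm:A} to Theorem \ref{mainthm:B}. The compactness argument for $H_1(G)$ is the one in \cite{BD}.

\begin{lemma}\label{lem:reduction}
Let $G$ be an infinite shift-similar group preserving a mean $\mu$ on $\N$. Then $[G]$ and $\phi_1(H_1(G))$ have amenable near actions. If $\mu$ is $\sigma$-invariant, so does $\phi_1(H_n(G))$ for every $n$.
\end{lemma}

\begin{proof}
Since $S_\infty(\N)\le G$, all points have the same mass, so $\mu\in\mathcal M$. The claims about $[G]$ and $H_n(G)$ now follow from \eqref{eq:germs}. Also by \eqref{eq:germs}, the groups $t^s[G]t^{-s}$ increase with $s\ge 0$, and their union contains $\phi_1(H_1(G))$. The $s$-th group fixes $t^r\mu$ for all $r\ge s$, so the union fixes any cluster point of $(t^r\mu)_{r\ge0}$.
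\end{proof}

\subsection{F\o lner Sets}
From here on we need only the following structure.

\begin{definition}
Let $\Gamma$ be a countable ICC group of permutations of a set, and let $X$ be an infinite $\Gamma$-invariant subset. We call $(\Gamma,X)$ \emph{admissible} if $S_\infty(X)\le\Gamma$ and $\Gamma$ preserves a mean on $X$.
\end{definition}

\begin{lemma}\label{lem:admissible}
Under the hypotheses of Theorem \ref{mainthm:B}, the pair $(\Gamma,\Gamma R_k)$ is admissible.
\end{lemma}

\begin{proof}
If $\mu\in\mathcal M$ is fixed by $\phi_k(\Gamma)$, then $A\mapsto\mu(\{j:(k,j)\in A\})$ is a $\Gamma$-invariant mean on $\Gamma R_k$. For each $g\in\Gamma$, the group $\Gamma$ contains $gS_\infty(R_k)g^{-1}=S_\infty(gR_k)$. These subgroups generate $S_\infty(\Gamma R_k)$, because every $gR_k$ meets $R_k$.
\end{proof}

Next is the usual Day--Namioka argument \cite{Namioka}.

\begin{lemma}\label{lem:Folner}
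If $(\Gamma,X)$ is admissible, there are finite sets $F_m\subset X$ such that $|F_m|\to\infty$, each point lies in only finitely many $F_m$, and $|gF_m\triangle F_m|/|F_m|\to0$ for all $g\in\Gamma$.
\end{lemma}

\begin{proof}
Fix finite sets $K\subset\Gamma$ and $E\subset X$, and $\varepsilon>0$. The invariant mean vanishes on $E$, so it is a weak$^*$ limit of finitely supported probability vectors $\nu$ on $X\setminus E$. Along this net $g\nu-\nu\to0$ weakly in $\ell^1(X)$. By Mazur's theorem, some convex combination $\nu$ satisfies $\sum_{g\in K}\norm{g\nu-\nu}_1<\varepsilon$. Integrating over $r>0$, we find a level set $F=\{\nu>r\}\subset X\setminus E$ with $\sum_{g\in K}|gF\triangle F|<\varepsilon|F|$. By enlarging $E$ repeatedly we obtain any number of disjoint such sets, and their union satisfies the same inequality. So $F$ can be taken arbitrarily large. Now let $K\nearrow\Gamma$, $E\nearrow X$ and $\varepsilon\to0$.
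\end{proof}

\section{Property Gamma and McDuff Factors}\label{sec:proofs}

Fix an admissible pair $(\Gamma,X)$ and sets $F_m$ as in Lemma \ref{lem:Folner}. We may assume $|F_m|\ge3$.

\subsection{Property Gamma Factors}

\begin{theorem}\label{thm:Gamma}
The factor $L(\Gamma)$ has property Gamma.
\end{theorem}

\begin{proof}
Let $T_m$ be the set of transpositions supported in $F_m$, and put
\[
x_m=|T_m|^{-1/2}\sum_{s\in T_m}\lambda(s),\qquad z_m=x_m+i.
\]
Since $x_m$ is self-adjoint, $z_m$ is invertible and $\norm{z_m^{-1}}\le1$. For $g\in\Gamma$, the identity $[\lambda(g),z_m^{-1}]=z_m^{-1}[x_m,\lambda(g)]z_m^{-1}$ gives
\[
\norm{[\lambda(g),z_m^{-1}]}_2^2\le\frac{|gT_mg^{-1}\triangle T_m|}{|T_m|}
=2-2\binom{|gF_m\cap F_m|}{2}\Big/\binom{|F_m|}{2}\longrightarrow0.
\]
So $(z_m^{-1})$ is a central sequence.

A product of two distinct transpositions is a $3$-cycle or a double transposition, so it has at most three such factorizations. The coefficients of $x_m^2-1=|T_m|^{-1}\sum_{s\ne s'}\lambda(ss')$ therefore lie in $[0,3/|T_m|]$. Their sum is less than $|T_m|$, so $\norm{x_m^2-1}_2^2\le3$. Hence $z_m^2=(x_m^2-1)+2ix_m$ has trace zero and $\norm{z_m^2}_2^2\le3+4=7$. For every scalar $c$ it follows that
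\[
1=|\tr(z_m)|=\big|\tr\big((z_m^{-1}-c)\,z_m^2\big)\big|\le\sqrt7\,\norm{z_m^{-1}-c}_2.\qedhere
\]
\end{proof}

This proof uses only that $(F_m)$ is a F\o lner sequence of growing sets whose transpositions lie in $\Gamma$. For uncountable $\Gamma$ it works in the same way, with nets in place of sequences.

\subsection{McDuff Factors}\label{sec:McDuff}

\begin{theorem}\label{thm:McDuff}
The subalgebra $L(S_\infty(X))$ contains two central sequences of $L(\Gamma)$ that do not asymptotically commute. In particular, $L(\Gamma)$ is McDuff.
\end{theorem}

We first construct the labels. For $a\in X\setminus F_m$, consider the normalized Jucys--Murphy element
\[
J_{a,m}=|F_m|^{-1/2}\sum_{y\in F_m}\lambda((a\ y)).
\]
For the finitely many $m$ with $a\in F_m$, put $J_{a,m}=0$. Let $c_p\le 2^p$ be the number of non-crossing pairings of $p$ points, which is the $p$-th moment of the semicircle law on $[-2,2]$. The case $q=0$ of the next lemma is due to Biane \cite{Biane}, and much finer counts of this kind appear in \cite{Okounkov}. We include the proof.

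\begin{lemma}\label{lem:moments}
For $a\ne b$ and $p,q\ge0$, we have $\tr(J_{a,m}^pJ_{b,m}^q)\to c_pc_q$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Put $N=|F_m|$. For large $m$, the number $N^{(p+q)/2}\tr(J_{a,m}^pJ_{b,m}^q)$ counts the words $y_1\dots y_{p+q}$ over $F_m$ for which the product of two blocks
\[
(a\ y_1)\cdots(a\ y_p)\,\cdot\,(b\ y_{p+1})\cdots(b\ y_{p+q})
\]
is trivial. Note that a product is non-trivial if some consecutive subproduct moves a point that all the other factors fix. So no letter occurs exactly once. Words with fewer than $(p+q)/2$ distinct letters number $o(N^{(p+q)/2})$, so we may assume that each letter occurs exactly twice.

Cancel adjacent equal factors for as long as possible, and suppose that something remains. If one block, say the first, repeats a letter, choose a closest pair of equal letters $y$ in it. They enclose a non-empty product $\pi$ of distinct transpositions, which is a cycle moving $a$ and fixing $y$. Then $(a\ y)\pi(a\ y)$ moves $y$, and the other factors fix $y$. If neither block repeats a letter, then the first block is a cycle moving $a$, and the second block fixes $a$. In both cases the product is non-trivial.

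Thus the product is trivial exactly when everything cancels, that is, when the equal letters form a non-crossing pairing of each block. There are $c_pc_q$ such pairings, and each comes from $(1+o(1))N^{(p+q)/2}$ words.
\end{proof}

\begin{lemma}\label{lem:labels}
There are commuting self-adjoint elements $\xi_a\in L(S_\infty(X))^\omega$, for $a\in X$, such that $\lambda(g)\xi_a\lambda(g)^*=\xi_{ga}$ for all $g\in\Gamma$, and $\xi_a-\xi_b$ has trivial kernel whenever $a\ne b$.
\end{lemma}

\begin{proof}
Let $f(r)=\max\{-3,\min\{r,3\}\}$, and let $\xi_a$ be the class of the bounded sequence $(f(J_{a,m}))_m$. For even $p,q\ge2$ we have $|r-f(r)|^p\le r^p(r/3)^q$, so Lemma \ref{lem:moments} gives
\[
\limsup_{m\to\infty}\norm{J_{a,m}-f(J_{a,m})}_p^p\le 2^p(2/3)^q.
\]
Letting $q\to\infty$ shows that the left side is zero. By H\"older's inequality, the trace of any polynomial in the $\xi_a$ and the $\lambda(g)$ may therefore be computed as a limit, with $J_{a,m}$ in place of $\xi_a$.

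For $a\ne b$, the transpositions $(a\ y)$ and $(b\ y')$ commute unless $y=y'$. So for large $m$,
\[
\norm{[J_{a,m},J_{b,m}]}_2^2=\frac{2}{|F_m|},\qquad
\norm{\lambda(g)J_{a,m}\lambda(g)^*-J_{ga,m}}_2^2=\frac{|gF_m\triangle F_m|}{|F_m|}.
\]
Both tend to zero, which proves commutation and equivariance. By Lemma \ref{lem:moments}, the compactly supported joint law of $\xi_a$ and $\xi_b$ has the same moments as the product of two semicircle laws. It therefore equals that product, which gives the diagonal measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:McDuff}]
The $\xi_a$ generate an abelian von Neumann algebra, so we may regard them as real random variables. Almost surely they are pairwise distinct. We call $\xi_a$ the label of $a$.

Let $F\subset X$ be finite with $|F|\ge3$. For distinct $a,b,c\in F$, let $P^F_{abc}$ be the projection onto the event that $a,b,c$ have the largest, second largest and third largest labels in $F$. These projections sum to $1$, and
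\[
\lambda(g)P^F_{abc}\lambda(g)^*=P^{gF}_{ga,\,gb,\,gc}\qquad(g\in\Gamma).
\]
Since $\sym(F)\le\Gamma$, they all have the same trace. Define
\[
v_F=\sum_{a,b,c}\lambda((a\ b))\,P^F_{abc},\qquad w_F=\sum_{a,b,c}\lambda((b\ c))\,P^F_{abc}.
\]
These are unitaries, and they conjugate $P^F_{abc}$ to $P^F_{bac}$ and to $P^F_{acb}$, respectively. Thus $v_Fw_F$ conjugates $P^F_{abc}$ to $P^F_{cab}$, while $w_Fv_F$ conjugates it to the orthogonal projection $P^F_{bca}$. Hence $v_Fw_F$ and $w_Fv_F$ are orthogonal for the trace, and
\begin{equation}\label{eq:noncommuting}
\norm{[v_F,w_F]}_2=\sqrt2.
\end{equation}

For $g\in\Gamma$ we have $\lambda(g)v_F\lambda(g)^*=v_{gF}$. Let $Q$ be the sum of the projections $P^{F\cup gF}_{abc}$ with $a,b,c\in F\cap gF$. Each of these lies under both $P^F_{abc}$ and $P^{gF}_{abc}$, so $v_FQ=v_{gF}Q$. Therefore
\begin{equation}\label{eq:central}
\norm{[\lambda(g),v_F]}_2^2\le4\tr(1-Q)=4-4\binom{|F\cap gF|}{3}\Big/\binom{|F\cup gF|}{3},
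\end{equation}
and the same holds for $w_F$. For $F=F_m$, this bound tends to zero.

It remains to leave the ultrapower. Enumerate $\Gamma=\{g_1,g_2,\dots\}$, and represent $v_{F_m}$ and $w_{F_m}$ by sequences of contractions in $L(S_\infty(X))$. Choose one coordinate at which the commutator norms in \eqref{eq:noncommuting} and \eqref{eq:central}, for $g_1,\dots,g_m$ and for both unitaries, are within $1/m$ of their ultralimits. The entries $v_m,w_m$ at that coordinate form central sequences with $\norm{[v_m,w_m]}_2\to\sqrt2$.
\end{proof}

\begin{corollary}\label{cor:main}
Theorems \ref{mainthm:A} and \ref{mainthm:B} hold.
\end{corollary}

\begin{proof}
Theorem \ref{mainthm:B} follows from Lemma \ref{lem:admissible} and Theorems \ref{thm:Gamma} and \ref{thm:McDuff}. Any group $\Gamma$ with $S_\infty(X_n)\le\Gamma\le\sym(X_n)$ is ICC. Indeed, if $ga\ne a$ and $y\notin\{a,ga\}$, then the conjugate of $g$ by $(ga\ y)$ sends $a$ to $y$. By Lemma \ref{lem:reduction}, Theorem \ref{mainthm:B} therefore applies to the groups in Theorem \ref{mainthm:A}, with $G$ acting on $X_1=\N$.
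\end{proof}

Since $S_\infty(X_n)\le\ker\phi_k$, the sequences of Theorem \ref{thm:McDuff} lie in $L(\Gamma\cap\ker\phi_k)$. So we also recover the relative McDuff property stated in \cite[Theorem 4.9]{BD}.

\begin{remark}\label{rem:ICC}
The ICC property alone does not suffice for either conclusion of Theorem \ref{mainthm:B}. Let $\Gamma=\mathbb F_2$ act on $X_2$ by the regular action on $R_1$ and trivially on $R_2$. Then $\Gamma\le\sym_{ends}(X_2)$ is ICC and $\phi_2(\Gamma)$ is trivial, but $L(\mathbb F_2)$ does not have property Gamma \cite{MvN}.
\end{remark}

\end{document}
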